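\documentclass{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\llb{\llbracket}
\def\rrb{\rrbracket}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\Hom{{\sf Hom}}
\def\GG{\mathcal{G}}
\def\WW{\mathcal{W}}
\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}}

\title[HR-length of a free group via a Heisenberg group]{HR-length of a free group \\ via a Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ivanov and Mikhailov: over any subring $R$ of $\QQ$, a non-cyclic free group has $HR$-length at least $\omega+\omega$. We write down one element in the $\omega$-th term of the lower central series of the localization and detect its iterated commutators in a Heisenberg group over a ring of power series.
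\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a subring of $\QQ$. Bousfield's localization of spaces with respect to $H_*(-,R)$ \cite{B75} has a counterpart for groups, the $HR$-localization
\begin{equation}
\eta:G\longrightarrow L^RG.
\end{equation}
In \cite{B77} he showed that the transfinite lower $R$-central series $\gamma^R_\alpha(L^RG)$ reaches the trivial group. The first ordinal at which it does so is the $HR$-length of $G$. For a finitely generated group the quotient of $L^RG$ by the $\omega$-th term is the $R$-completion $\widehat G_R$, so the length measures how far the localization is from the completion.

For a non-cyclic free group $F$, the inequality $HR\textsf{-length}(F)\geq\omega+1$ is due to Bousfield \cite{B77} when $R=\ZZ$, and to Ivanov and Mikhailov \cite{IMbad} when $R=\QQ$. Ivanov and Mikhailov also obtained the bound $\omega+2$ for $R=\ZZ$ in \cite{IMlengths}, and in \cite{IMpoly} they established the following result, of which we give a simpler proof.

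\begin{theorem*}
If $F$ is a non-cyclic free group and $R$ is any subring of $\QQ$, then
\[HR\text{\sf -length}(F)\geq \omega+\omega.\]
\end{theorem*}

The proof in \cite{IMpoly}, the only earlier one that we know, has two stages. The first is imported from \cite{IMbad}, where identities for Engel commutators are used to build uncountably many classes in $H_2(\widehat F_\ZZ,\ZZ)$ with controlled images in the homology of a completed lamplighter group. The second carries these classes up the localization tower. It controls the third homology of the terms of a tower by means of spectral sequences, the Eckmann--Hilton--Stammbach sequence and the decomposition of polynomial functors.

We replace both stages by one commutator computation. Let $F=F(a,b)$. The main idea is to use a \emph{discontinuous} homomorphism from $\widehat F_R$ to a group of affine transformations, which kills the generator $a$ and still has non-abelian image. For a suitable $g\in\widehat F_\ZZ$ we write
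\[ [g,bgb^{-1}]=[a,r][b,s], \]
as one can for any commutator in $\widehat F_\ZZ$. This relation gives an element $w\in\gamma^R_\omega(L^RF)$, which we evaluate in a Heisenberg extension of the affine group. Since $a$ has been killed, the right-hand side does not contribute to the leading term, whatever $r$ and $s$ are. So the value of $w$ is a non-zero power series in a variable $y$. Each further commutator with $b$ multiplies this series by $y$, and the theorem follows. About the functor $L^R$ we use only that $H_2(L^RF,R)=0$ and that $L^RF/\gamma^R_\omega(L^RF)\cong\widehat F_R$. The argument also extends to $R=\ZZ/p$ (Remark \ref{rem:p}), where the best bound we know from the literature is $\omega+1$ \cite{IMprop}.

Several ingredients are taken from earlier work. The completed lamplighter group, the countable field $k$ of Section \ref{sec:lamp}, and the pairing twisted by $t\mapsto t^{-1}$, which we deform in Section \ref{sec:heis}, come from \cite[\S\S 2, 3]{IMbad}. Solutions of $[r,a][s,b]=1$ are the source of the homology classes in \cite[\S 4]{IMbad}. A functional like our $\lambda$ is used to detect a non-zero tensor in Golub's version \cite{Golub} of \cite[Prop.~2.1]{IMbad}. Our iterated commutators with $b$ play the role of the maps $\bar\kappa_{n,g}$ of \cite{IMpoly}, and a semidirect product of a Heisenberg group with a cyclic group already appears in \cite{IMlengths}.

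\section{\texorpdfstring{$HR$}{HR}-localization and completion}

Throughout, $R$ is a subring of $\QQ$ and $[g,h]=ghg^{-1}h^{-1}$. Unless stated otherwise, $F=F(a,b)$ is free of rank two.

\subsection{\texorpdfstring{$HR$}{HR}-localization}
The lower $R$-central series of a group $G$ starts with $\gamma_1^RG=G$. The term $\gamma^R_{\alpha+1}G$ is the kernel of $\gamma^R_\alpha G\to(\gamma^R_\alpha G/[G,\gamma^R_\alpha G])\otimes R$, and at limit ordinals one takes intersections. Homomorphisms respect this series, and
\begin{equation}\label{eq:central}
[G,\gamma_\alpha^RG]\subseteq\gamma^R_{\alpha+1}G.
\end{equation}
We write $\gamma_n=\gamma_n^\ZZ$ for the usual lower central series. The $R$-completion of $G$ is
\[\widehat G_R=\varprojlim\ (G/\gamma_nG)\otimes R,\]
where $-\otimes R$ is the localization of nilpotent groups. Every homomorphism from a nilpotent group $N$ to a uniquely divisible nilpotent group factors uniquely through $N\otimes R$. An element of $G$ or $\widehat G_\ZZ$ and its images under $G\to\widehat G_\ZZ\to\widehat G_R$ will be denoted by the same letter.

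The $HR$-localization $L=L^R$ is a functor from groups to groups, and it is part of its definition that $\eta$ induces an epimorphism $H_2(G,R)\to H_2(LG,R)$ \cite{B75,B77}. In particular,
\begin{equation}\label{eq:H2}
H_2(LF,R)=0.
\end{equation}
We need one more general fact about it.

\begin{theorem}[Bousfield {\cite[3.14, 3.15]{B77}}]\label{th:B}
For a finitely generated group $G$ there is an epimorphism $\pi:LG\to\widehat G_R$ with kernel $\gamma^R_\omega(LG)$.
\end{theorem}

\subsection{Commutators in the completion}
The next lemma is classical; compare \cite[Lemma 1.23]{DDMS}.

\begin{lemma}\label{lemma:comm}
Every element $z$ of the commutator subgroup of $\widehat F_\ZZ$ has the form $z=[a,r][b,s]$ with $r,s\in\widehat F_\ZZ$.
\end{lemma}
\begin{proof}
We construct $r_n,s_n\in F$ such that $z=[a,r_n][b,s_n]$ in $F/\gamma_{n+1}F$, starting from $r_1=s_1=1$. The commutator induces a biadditive map
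\[F/\gamma_2F\times\gamma_nF/\gamma_{n+1}F\longrightarrow\gamma_{n+1}F/\gamma_{n+2}F\]
whose values generate the target. Hence, given $r_n$ and $s_n$, there are $u,v\in\gamma_nF$ such that
\[z=[a,r_n][b,s_n][a,u][b,v]=[a,r_nu][b,s_nv]\quad\text{in } F/\gamma_{n+2}F.\]
The second equality holds because $[a,u]$ and $[b,v]$ are central in this quotient. Put $r_{n+1}=r_nu$ and $s_{n+1}=s_nv$. Both sequences converge in $\widehat F_\ZZ$, and we take their limits for $r$ and $s$.
\end{proof}

\section{The lamplighter group and a discontinuous homomorphism}\label{sec:lamp}

Let $K=\QQ(\!(x)\!)$ be the field of Laurent series and let $t=1+x$. The binomial series $t^q=\sum_{n\geq0}\binom qn x^n$, $q\in\QQ$, form a subgroup $T\cong\QQ$ of $K^\times$. Consider the affine group
\begin{equation}
\GG=K\rtimes T,\hspace{1cm}(u,c)(u',c')=(u+cu',cc').
\end{equation}
Its identity element is $(0,1)$, and
\begin{equation}\label{eq:aff}
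[(0,t),(u,c)]=(xu,1).
\end{equation}
The subgroup $\WW=\QQ\llb x\rrb\rtimes T$ is the completed lamplighter group.

\begin{proposition}\label{prop:psi}
There exist an element $g\in\widehat F_\ZZ$ and a homomorphism of abstract groups $\psi:\widehat F_R\to\GG$ such that
\[\psi(a)=(0,1),\hspace{1cm}\psi(b)=(0,t),\hspace{1cm}\psi(g)=(1,1).\]
\end{proposition}
\begin{proof}
The group $\WW$ is the inverse limit of the groups $(\QQ\llb x\rrb/(x^n))\rtimes T$. These are nilpotent and uniquely divisible, since the ideals $(x^i)$ give finite central series with factors $\QQ$. Therefore $a\mapsto(1,1)$, $b\mapsto(0,t)$ defines a continuous homomorphism $\varphi:\widehat F_R\to\WW$.

The subfield $k\subseteq K$ generated by $T$ is countable, so there is a series $f=\sum m_nx^n\in\ZZ\llb x\rrb$ outside $k$. Put $a_0=a$ and $a_{n+1}=[b,a_n]$. Then $a_n\in\gamma_{n+1}F$, and $\varphi(a_n)=(x^n,1)$ by \eqref{eq:aff}. So the product $g=a_0^{m_0}a_1^{m_1}a_2^{m_2}\cdots$ converges in $\widehat F_\ZZ$, and $\varphi(g)=(f,1)$.

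As $1$ and $f$ are linearly independent over $k$, there is a $k$-linear map $\lambda:K\to K$ with $\lambda(1)=0$ and $\lambda(f)=1$. Since $T\subseteq k$, the map $(u,c)\mapsto(\lambda(u),c)$ is a homomorphism $\WW\to\GG$. Its composition with $\varphi$ is the required $\psi$.
\end{proof}

\section{A Heisenberg extension}\label{sec:heis}

\subsection{The group \texorpdfstring{$\EE$}{E}}
The substitution $x\mapsto(y-x)/(1+x)$ defines a ring homomorphism $\sigma:\QQ\llb x\rrb\to\QQ\llb x,y\rrb\subseteq K\llb y\rrb$. For $u\neq0$ the reduction of $\sigma(u)$ modulo $y$ is $u(-x/(1+x))\neq0$, so $\sigma(u)$ is invertible in $K\llb y\rrb$. Thus $\sigma$ extends to a ring homomorphism
\[\sigma:K\longrightarrow K\llb y\rrb.\]
We have $t\sigma(t)=1+y$. Roots are unique among the series in $\QQ\llb x,y\rrb$ with constant term $1$, and therefore
\begin{equation}\label{eq:norm}
t^q\sigma(t^q)=(1+y)^q\equiv1 \pmod y,\hspace{1cm}q\in\QQ.
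\end{equation}

Let $\HH$ be the Heisenberg group of the biadditive map $(u,u')\mapsto u\sigma(u')$, that is, the set $K\llb y\rrb\times K$ with the product
\[(h,u)(h',u')=(h+h'+u\sigma(u'),\,u+u').\]
The group $T$ acts on $\HH$ by the automorphisms $c\cdot(h,u)=(c\sigma(c)h,cu)$. We set $\EE=\HH\rtimes T$ and write its elements as triples $(h,u,c)$. Forgetting $h$ is an epimorphism $\EE\to\GG$. The definitions give
\begin{align}
[(h,u,1),(h',u',1)]&=(u\sigma(u')-u'\sigma(u),\,0,\,1),\label{eq:c1}\\
[(h,u,c),(h',0,1)]&=((c\sigma(c)-1)h',\,0,\,1),\label{eq:c2}\\
[(h,0,c),(h',0,c')]&=((c\sigma(c)-1)h'-(c'\sigma(c')-1)h,\,0,\,1).\label{eq:c3}
\end{align}
For $n\geq 0$ consider the normal subgroup $Z_n=\{(h,0,1)\mid h\in y^nK\llb y\rrb\}$ of $\EE$. By \eqref{eq:norm}, the commutators \eqref{eq:c2} and \eqref{eq:c3} lie in $Z_1$.

\subsection{Lifting homomorphisms}

\begin{lemma}\label{lemma:lift}
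If $\Gamma$ is a group with $H_2(\Gamma,R)=0$, then every homomorphism $\Gamma\to\GG$ lifts to a homomorphism $\Gamma\to\EE$.
\end{lemma}
\begin{proof}
We have $\EE/Z_0=\GG$ and $\EE=\varprojlim\EE/Z_n$. By \eqref{eq:norm} and \eqref{eq:c2}, each map $\EE/Z_{n+1}\to\EE/Z_n$ is a central extension with kernel $K$. The obstruction to lifting a homomorphism from $\Gamma$ through it lies in the cohomology group with trivial coefficients
\[H^2(\Gamma,K)\cong\Hom_\QQ(H_2(\Gamma,R)\otimes\QQ,K)=0.\]
So we can lift one step at a time and pass to the limit.
\end{proof}

\section{\texorpdfstring{$HR$}{HR}-length of a free group}

\begin{theorem}\label{th:main}
If $F$ is a non-cyclic free group and $R$ is any subring of $\QQ$, then $\gamma^R_{\omega+n}(LF)\neq1$ for all integers $n\geq0$. In other words,
\[HR\text{\sf -length}(F)\geq\omega+\omega.\]
\end{theorem}
\begin{proof}
The group $F(a,b)$ is a retract of $F$, so $\gamma_\alpha^R(LF(a,b))$ embeds in $\gamma_\alpha^R(LF)$ for every $\alpha$. Hence it suffices to treat $F=F(a,b)$.

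Take $g$ and $\psi$ from Proposition \ref{prop:psi} and put $g'=bgb^{-1}$, so that $\psi(g)=(1,1)$ and $\psi(g')=(t,1)$. Lemma \ref{lemma:comm} gives a relation
\begin{equation}\label{eq:rel}
[g,g']=[a,r][b,s]
\end{equation}
in $\widehat F_\ZZ$, and hence in $\widehat F_R$. The elements $\psi(g)$ and $\psi(g')$ commute and $\psi(a)$ is trivial, so \eqref{eq:rel} shows that $\psi(s)$ commutes with $\psi(b)=(0,t)$. By \eqref{eq:aff}, this forces $\psi(s)=(0,c)$ for some $c\in T$.

Choose preimages $\tilde a,\tilde b,\tilde g,\tilde g',\tilde r,\tilde s$ of $a,b,g,g',r,s$ under the epimorphism $\pi:LF\to\widehat F_R$ of Theorem \ref{th:B}. By \eqref{eq:rel},
\[w=[\tilde g,\tilde g']\,\bigl([\tilde a,\tilde r][\tilde b,\tilde s]\bigr)^{-1}\in\gamma_\omega^R(LF).\]
By \eqref{eq:H2} and Lemma \ref{lemma:lift}, the map $\psi\pi$ lifts to a homomorphism $\rho:LF\to\EE$. Writing $*$ for an unspecified entry, we have
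\begin{gather*}
\rho(\tilde g)=(*,1,1),\qquad\rho(\tilde g')=(*,t,1),\\
\rho(\tilde a)=(*,0,1),\qquad\rho(\tilde b)=(*,0,t),\qquad\rho(\tilde s)=(*,0,c).
\end{gather*}
Then $\rho([\tilde a,\tilde r])\in Z_1$ by \eqref{eq:c2} and $\rho([\tilde b,\tilde s])\in Z_1$ by \eqref{eq:c3}, while \eqref{eq:c1} gives $\rho([\tilde g,\tilde g'])=(\sigma(t)-t,0,1)$. Therefore
\[\rho(w)=(h,0,1),\hspace{1cm}h\equiv t^{-1}-t\pmod y,\]
and in particular $h\neq0$.

Finally, put $w_0=w$ and $w_{n+1}=[\tilde b,w_n]$. Then $w_n\in\gamma^R_{\omega+n}(LF)$ by \eqref{eq:central}. Since $t\sigma(t)-1=y$, formula \eqref{eq:c2} gives
\[\rho(w_n)=(y^nh,0,1).\]
Hence $w_n\neq1$ for every $n$.
\end{proof}

\begin{remark}\label{rem:p}
Theorem \ref{th:main} also holds for $R=\ZZ/p$, where $p$ is a prime. In this case \eqref{eq:H2} and Theorem \ref{th:B} remain true, with $\widehat F_R$ the pro-$p$ completion \cite{B77}. Take $K=\FF_p(\!(x)\!)$ and $T=\{t^q\mid q\in\ZZ_p\}$. Four steps need a different justification, and the rest of the proof is unchanged.
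\begin{enumerate}
\item The map $\varphi$ exists because $\WW=\FF_p\llb x\rrb\rtimes T$ is a pro-$p$ group.
\item The field $k$ generated by $T$ is no longer countable, but the degree $[K:k]$ is uncountable by \cite[Lemma 3.2]{IMprop} (stated there with $1-x$ for $1+x$). So there is still a series $f\in\FF_p\llb x\rrb$ outside $k$, and we let $m_n$ be integers representing its coefficients.
\item Formula \eqref{eq:norm} extends from $q\in\ZZ$ to $q\in\ZZ_p$ by continuity in $\FF_p\llb x,y\rrb$.
\item In Lemma \ref{lemma:lift} one uses $H^2(\Gamma,K)\cong\Hom(H_2(\Gamma,\ZZ/p),K)$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{9}

\bibitem{B75}
A.~K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology \textbf{14} (1975), 133--150.

\bibitem{B77}
A.~K. Bousfield, \emph{Homological localization towers for groups and $\Pi$-modules}, Mem. Amer. Math. Soc. \textbf{10} (1977), no.~186.

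\bibitem{DDMS}
J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Studies in Advanced Mathematics 61, Cambridge University Press, 1999.

\bibitem{Golub}
N.~Golub, \emph{Wedges, rational completion and $\QQ$-bad spaces}, arXiv:2610.12255 (2026).

\bibitem{IMlengths}
S.~O. Ivanov and R.~Mikhailov, \emph{On lengths of $H\ZZ$-localization towers}, Israel J. Math. \textbf{226} (2018); arXiv:1605.08198.

\bibitem{IMprop}
S.~O. Ivanov and R.~Mikhailov, \emph{On discrete homology of a free pro-$p$-group}, Compos. Math. \textbf{154} (2018); arXiv:1705.09131.

\bibitem{IMbad}
S.~O. Ivanov and R.~Mikhailov, \emph{A finite $\QQ$-bad space}, Geom. Topol. \textbf{23} (2019); arXiv:1708.00282.

\bibitem{IMpoly}
S.~O. Ivanov and R.~Mikhailov, \emph{HR-length of a free group via polynomial functors}, arXiv:2111.11835 (2021).

\end{thebibliography}

\end{document}
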